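\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{\textbf{Complex Chern-Simons and the Exact Range of Positivity for \textit{i-Particle} Composites}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Complex Chern-Simons theories of BLG-ABJM type produce the conjugate poles of the Gribov scenario, and at first order some composites of these \textit{i-particles} have a positive K\"all\'en-Lehmann representation. We determine how far this positivity extends. For every $D$ we construct a bilinear in $D$ flavors whose correlators with up to $2D+1$ points are those of a unitary field. We then prove that no nontrivial local operator is positive at all orders. If an operator is a sum of $D$ products of fields from the two conjugate sectors and its connected two-point function is nonzero, then one of its correlators with at most $2D+2$ points has no real spectral representation. The bound is optimal. The result holds for any spin and any number of constituents, for free \textit{i-particles} and, non-perturbatively, for every holomorphically factorized theory obtained by rotating the mass scale of a gapped unitary theory. We also obtain the exact two-point function of a scalar condensate in such a theory. Its first order density is exact, up to normalization, below the first complex threshold, but a global representation exists only for free constituents.
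\end{abstract}

\section{Introduction}

In the Gribov-Zwanziger description of confinement \cite{Gribov,Zwanziger} the gluon propagator has two complex conjugate poles. The corresponding modes, the \textit{i-particles}, cannot belong to a physical spectrum. Baulieu et al.\ \cite{Baulieu} observed that a product of two conjugate modes nevertheless has a two-point function with a real cut and a positive K\"all\'en-Lehmann density (see also \cite{DG}). They proposed to build the observables from such products, correcting them order by order so that unphysical cuts cancel.

Amaral, Lemes, Ventura and Vilar \cite{ALVV} obtained the same poles from the Higgs mechanism in a complex Chern-Simons (CS) theory of BLG-ABJM type, with gauge superfields $I$ and $I^\dagger$. They found a positive spectral representation, at first order, for the condensate $\int d^2\theta\,W(I)W(I^\dagger)$. They also argued that the representation should survive loop corrections, because the holomorphic and antiholomorphic sectors do not mix. The characterization of all observables, and the construction of a Hilbert space for them, were left open.

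Positive two-point functions have also been found in complex Yang-Mills theories and BRST quartet models \cite{Complex,AL}, and in bubble resummations of scalar models \cite{Capri,Asorey}. A Hilbert space, however, requires Osterwalder-Schrader reflection positivity of all correlators \cite{OS}. It is known that complex singularities in a propagator violate this condition \cite{Arici,HK}, and that complex ghosts can be produced in collisions \cite{KK}. From Hayashi and Kondo \cite{HK} we take the idea of detecting the violation through growth in real time. The closest work to ours is that of Lemes and Tedesco \cite{LT}, who found a negative four-point reflection form for one bilinear of free fermions with conjugate masses. That test leaves open whether a better operator, or an interaction, restores positivity. Indeed, we shall exhibit operators that pass every four-point test.

Our objective is to answer this question for all local operators at once. The main result, Theorem~\ref{main}, is that an operator made of $D$ products of conjugate fields is either trivial or loses its real spectrum in a correlator with at most $2D+2$ points. Theorem~\ref{finite} shows that this number cannot be lowered. It thereby extends the positivity found in \cite{ALVV} from two points to any prescribed number of points. Theorem~\ref{two} replaces the first order calculation of a condensate by an exact one, and shows that holomorphic factorization does not protect the spectral representation.

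Section 2 presents the complex theory and the positivity conditions, and proves a lemma that separates the two sectors. Section 3 treats the composite operators: first the two-point function, then positivity at finite order, and finally the general theorem. The standard results that we use are stated in the Appendix.

\section{Complex CS theory, \textit{i-particles} and reflection positivity}

\subsection{The two conjugate sectors}

In the $N=1$ superspace notation of \cite{ALVV}, a factorized CS-Higgs action is
\begin{align}
S&=S_0[I,\varphi;w]+S_0[I^\dagger,\varphi^\dagger;\bar w],\label{action}\\
S_0&=S_{SCS}(I)+\int d^3x\,d^2\theta\Big[(\nabla^\beta\varphi)^a(\nabla_\beta\varphi)^a-\frac{\lambda}{4}(\varphi^a\varphi^a-w)^2\Big].\nonumber
\end{align}
The couplings are real and $w=e^{i\omega}|w|$, with $0<\omega<\pi/2$. In \cite{ALVV} the phase is placed in the kinetic term of $\varphi$, which gives the same quadratic action for the gauge fields. The Gribov poles $p^2=\pm i\gamma^2/2$ correspond to $\omega=\pi/4$.

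The only dimensionful parameter of $S_0$ is $w$. By dimensional analysis, rotating $w$ and the renormalization scale by $e^{i\omega}$ is the same as evaluating the correlators of the real theory at the points $e^{i\omega}x$, up to constant factors in the fields. This is the complex dilation familiar from quantum mechanics \cite{ABC}, and we use it as the definition of the complex theory.

Let $T$ be a Wightman theory in dimension $d\geq3$, with a unique vacuum and a mass gap. Let $W$ denote its correlators, continued to complex Euclidean points. The \emph{complex pair} built on $T$ is the graded product of two independent sectors, with
\begin{equation}
\langle A_1^\pm(x_1)\cdots A_N^\pm(x_N)\rangle=W_{A_1\dots A_N}(e^{\pm i\omega}x_1,\dots,e^{\pm i\omega}x_N).\label{pair}
\end{equation}
We call a real configuration $(x_1,\dots,x_N)$ a \emph{chain} if every difference $x_k-x_{k+1}$ lies in the convex cone
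\begin{equation}
C=\{x:\ x^0\cos\omega>|\vec x|\sin\omega\}.
\end{equation}
Both functions (\ref{pair}) are analytic on chains, by (W1) of the Appendix. We shall impose conditions on chains only.

A \emph{local operator} of the pair is a finite sum
\begin{equation}
\cO(x)=\sum_{i=1}^D A_i^+(x)\,B_i^-(x).\label{op}
\end{equation}
Here $A_i$ and $B_i$ are components of arbitrary local fields of $T$, elementary or composite, and the unit operator is allowed. For each $i$ they are both bosonic ($|i|=0$) or both fermionic ($|i|=1$). We write $S_N$ for the $N$-point function of $\cO$.

Two cases should be distinguished.

(a) If $T$ consists of free massive fields and their Wick polynomials, (\ref{pair}) describes free \textit{i-particles} with masses $e^{\pm i\omega}M$. No hypothesis is involved. Every bosonic Wick polynomial in these fields and their derivatives has the form (\ref{op}). This includes the lowest order of the condensate of \cite{ALVV}, which is bilinear in the linearized field strengths of the massive multiplets, and the \textit{i-particle} bilinears of \cite{Baulieu,AL,Asorey,LT}.

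(b) If $T$ is the interacting theory $S_0$ at real $w$, (\ref{pair}) is the full theory (\ref{action}). Here we assume that the gauge invariant fields of the real theory form a gapped Wightman theory. Every bosonic polynomial invariant under the complex gauge group then has the form (\ref{op}). To see this, compare its variations with parameters $\Lambda$ and $i\Lambda$: the holomorphic and antiholomorphic variations must vanish separately. In a decomposition with the least number of terms, each $A_i$ and each $B_i$ is therefore invariant.

The potential actually written in \cite{ALVV} couples $\varphi$ to $\varphi^\dagger$, so it falls outside case (b). Interactions of that kind are treated at weak coupling in Corollary~\ref{weak}.

\subsection{Reflection positivity and the separation of the sectors}

Let $\Theta$ be the time reflection and $e_0$ the unit time vector. For a chain $X=(x_1,\dots,x_j)$ with $x_j\in C$, put $\Theta X=(\Theta x_j,\dots,\Theta x_1)$. We say that $\cO$ is \emph{positive of degree $\ell$} if
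\begin{equation}
\sum_{\alpha,\beta}c_\alpha\bar c_\beta\,S(X_\alpha,\Theta X_\beta)\geq0\label{RP}
\end{equation}
for all complex $c_\alpha$ and all finite families of such chains with $0\le j\leq\ell$ points. A Hermitian observable must satisfy (\ref{RP}) for every $\ell$. The K\"all\'en-Lehmann representation tests only $\ell=1$. Subtracting $\langle\cO\rangle$ preserves (\ref{RP}).

We shall use only a weaker property. Cut a chain after its $j$-th point and separate the two parts in time:
\begin{equation}
F(t)=S_N(x_1+te_0,\dots,x_j+te_0,x_{j+1},\dots,x_N),\qquad t\geq0.\label{F}
\end{equation}
We say that $S_N$ has \emph{real spectrum at the cut $j$} if, for every chain, $F$ continues to a holomorphic, polynomially bounded function on some half-plane $\re t\geq t_0$. This is true whenever $F$ is the Laplace transform of a tempered distribution of real non-negative energies, whatever its sign.

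Positivity of degree $\ell$ implies real spectrum whenever $j\leq\ell$ and $N-j\leq\ell$. Indeed, let $P(t)$ be the sum (\ref{RP}) with each $X_\alpha$ shifted by $te_0$. It is bounded and continuous by (W1), and the kernel $P(t+t')$ is positive semidefinite by (\ref{RP}). By (C1) it is the Laplace transform of a finite measure on $[0,\infty)$. By polarization so is each function $S(X+te_0,\Theta X')$. Finally, any chain takes the form $(X,\Theta X')$ when the origin is placed midway between $x_j$ and $x_{j+1}$.

Let $\cE$ be the algebra of functions $f$ that are holomorphic for $\re z>0$, continuous for $\re z\geq0$, and satisfy
\begin{equation}
|f(z)-f(\infty)|\leq {\rm const}\cdot e^{-\delta\re z}
\end{equation}
for some $\delta>0$ and some constant $f(\infty)$. By (W1), the function (\ref{F}) is a finite sum
\begin{equation}
F(t)=\sum_\alpha f_\alpha(e^{i\omega}t)\,h_\alpha(e^{-i\omega}t),\qquad f_\alpha,h_\alpha\in\cE.\label{sum}
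\end{equation}
Replacing $f_\alpha$ by $f_\alpha(\infty)$ inserts the vacuum of the $+$ sector at the cut. Replacing $h_\alpha$ by $h_\alpha(\infty)$ inserts that of the $-$ sector.

\begin{lemma}\label{sep}
Suppose that a function of the form (\ref{sum}) continues to a holomorphic, polynomially bounded function on a half-plane $\re t\geq t_0$. Then, for $\re z\geq0$,
\begin{equation}
\sum_\alpha f_\alpha(z)h_\alpha(\infty)=\sum_\alpha f_\alpha(\infty)h_\alpha(z)=F(\infty).
\end{equation}
\end{lemma}

\begin{proof}
On the real axis $F(t)-F(\infty)=O(e^{-\kappa t})$ for some $\kappa>0$. By (C2), $e^{\kappa t}[F(t)-F(\infty)]$ is polynomially bounded on the half-plane.

Formula (\ref{sum}) remains valid in the closed sector $|\arg t|\leq\pi/2-\omega$. On its edge $t=s\,e^{i(\pi/2-\omega)}$, $s>0$, we have
\begin{equation}
\re t=s\sin\omega,\qquad e^{i\omega}t=is,\qquad \re(e^{-i\omega}t)=s\sin2\omega.
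\end{equation}
Along this edge both $F(t)-F(\infty)$ and $h_\alpha(e^{-i\omega}t)-h_\alpha(\infty)$ decay exponentially in $s$. Hence the bounded function
\[
f(z)=\sum_\alpha f_\alpha(z)h_\alpha(\infty)-F(\infty)
\]
decays exponentially at $z=is$, $s\to+\infty$. By (C3), $f=0$. The opposite edge gives the other identity.
\end{proof}

The lemma applies in particular to $F\equiv0$. This gives a rule that we shall use repeatedly:
\begin{quote}
\emph{An identity whose terms depend on a time separation as in (\ref{sum}) remains true when the vacuum of just one of the two sectors is inserted at that cut.}
\end{quote}

\section{Composite operators beyond the first order}

\subsection{The exact two-point function}

In this subsection and the next we take $d=3$, and write $r=|x|$ and $\Delta_m=e^{-mr}/4\pi r$. The first order result used in \cite{ALVV} is \cite{Baulieu,DG}
\begin{equation}
\Delta_m\Delta_{\bar m}=\int_{\tau_0}^\infty d\tau\,\rho_0(\tau)\,\Delta_{\sqrt\tau},\qquad \rho_0(\tau)=\frac{1}{8\pi\sqrt\tau},\qquad\tau_0=(m+\bar m)^2.\label{bubble}
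\end{equation}

Now let $A$ be a Hermitian scalar field of $T$ with $\langle A\rangle=0$, which creates an isolated particle of mass $M$. The example to keep in mind is $\varphi^a\varphi^a-\langle\varphi^a\varphi^a\rangle$ when the Higgs particle is stable. The exact propagator in $T$ is
\begin{equation}
Z\Delta_M+\int_{[M',\infty)}\sigma(d\mu)\,\Delta_\mu,\qquad Z>0,\quad M'>M,
\end{equation}
with $\sigma$ a positive tempered measure. By the Jost-Schroer theorem \cite{SW}, $\sigma=0$ exactly when $A$ is a free field.

\begin{theorem}\label{two}
Let $\cO=A^+A^-$.

(i) In the interval $2M\cos\omega<\sqrt\tau<(M+M')\cos\omega$, the exact spectral density of $S_2$, defined by the discontinuity of its Fourier transform, is $Z^2\rho_0(\tau)$.

(ii) $S_2$ has a K\"all\'en-Lehmann representation if and only if $\sigma=0$. This remains true if densities of either sign are allowed.
\end{theorem}

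\begin{proof}
By (\ref{pair}),
\begin{equation}
S_2(r)=\frac{e^{-2Mr\cos\omega}}{(4\pi r)^2}\,u(e^{i\omega}r)\,u(e^{-i\omega}r),\qquad u(z)=Z+\int\sigma(d\mu)\,e^{-(\mu-M)z}.\label{exact}
\end{equation}
With $m=e^{i\omega}M$, the difference $S_2-Z^2\Delta_m\Delta_{\bar m}$ is $O(e^{-(M+M')r\cos\omega})$ at large $r$. Whatever the subtractions at $x=0$, its Fourier transform is holomorphic for $|\im k|<(M+M')\cos\omega$. Together with (\ref{bubble}) this proves (i).

If $\sigma=0$, (\ref{bubble}) is the required representation. Conversely, a representation with a tempered density makes $r^2S_2(r)$ holomorphic and polynomially bounded for $\re r\geq1$. On the real axis this function is $O(e^{-2Mr\cos\omega})$. By (C2) and (\ref{exact}),
\[
F(t)=u(e^{i\omega}+e^{i\omega}t)\,u(e^{-i\omega}+e^{-i\omega}t)
\]
then has a polynomially bounded continuation to a half-plane. The functions $z\mapsto u(e^{\pm i\omega}+z)$ belong to $\cE$ and have the limit $Z\ne0$. Lemma~\ref{sep} shows that $u$ is constant, so $\sigma=0$.
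\end{proof}

The obstruction in (\ref{exact}) is the product of the pole of one sector with the heavier states of the other. It has the complex threshold $e^{i\omega}M+e^{-i\omega}M'$, although no vertex joins the two sectors. The absence of mixing is therefore not enough for the higher loop statement of \cite{ALVV}.

\subsection{Operators that are positive up to any given order}

We return to free \textit{i-particles}. The massive gauge mode of an abelian CS-Higgs theory is a self-dual vector \cite{TPN}, proportional on shell to the gauge invariant dual field strength. With a suitable normalization and orientation its propagator is
\begin{equation}
G^{(m)}_{\mu\nu}=\big(m^2\delta_{\mu\nu}-\partial_\mu\partial_\nu+im\,\varepsilon_{\mu\nu\rho}\partial_\rho\big)\Delta_m.
\end{equation}
The last term has the same sign in both sectors, because the two CS terms in (\ref{action}) do.

Let $\partial_1$ act on $\Delta_m$ and $\partial_2$ on $\Delta_{\bar m}$. For $x\neq0$ we have $\partial_1^2=m^2$ and $\partial_2^2=\bar m^2$, and therefore
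\begin{equation}
G^{(m)}_{\mu\nu}G^{(\bar m)}_{\mu\nu}=(\partial_1\!\cdot\!\partial_2-m\bar m)^2\,\Delta_m\Delta_{\bar m}=\tfrac14(\partial^2-\tau_0)^2\big(\Delta_m\Delta_{\bar m}\big).
\end{equation}
By (\ref{bubble}), the scalar product of the two conjugate vectors has the positive density
\begin{equation}
\rho_1(\tau)=\frac{(\tau-\tau_0)^2}{32\pi\sqrt\tau},\qquad\tau\geq\tau_0.
\end{equation}

Let $V_1,\dots,V_D$ be independent copies of a free massive scalar, or of the self-dual vector. The vectors arise from $D$ copies of the abelian model. For a Hermitian $D\times D$ matrix $c$, define
\begin{equation}
\cO_c=\sum_{a,b=1}^D c_{ab}\,V_a^+\!\cdot V_b^-.
\end{equation}

\begin{theorem}\label{finite}
For every $D$ there is a Hermitian $c$ such that, for all $N\leq2D+1$, the correlators $S_N$ of $\cO_c$ are those of the generalized free field with density $\rho_0$ (scalars) or $\rho_1$ (vectors). In particular these correlators have real spectrum at every cut, and $\cO_c$ is positive of degree $D$.
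\end{theorem}

\begin{proof}
Each vertex carries one $+$ line and one $-$ line. The connected diagrams are therefore rings with an even number $2n$ of vertices, along which the two kinds of line alternate. The flavor sum of such a ring is $\tr(cc^T)^n$. It suffices to arrange that
\begin{equation}
\tr cc^T=1,\qquad\tr(cc^T)^n=0\quad(2\leq n\leq D).\label{traces}
\end{equation}

Define $\zeta_1,\dots,\zeta_D$ by
\begin{equation}
\prod_{a=1}^D(1-\zeta_az)=\sum_{j=0}^D\frac{(-z)^j}{j!}.
\end{equation}
Taking logarithms gives $\sum_{n\ge1}(z^n/n)\sum_a\zeta_a^n=z+O(z^{D+1})$. Thus (\ref{traces}) holds if $cc^T$ has the eigenvalues $\zeta_a$.

The polynomial is real, and positive for $z\leq0$. Hence each $\zeta_a$ is either positive or a member of a conjugate pair. We take $c$ block diagonal. A positive $\zeta$ gets the block $\sqrt\zeta$. A pair $\zeta,\bar\zeta$ gets the block
\[
\begin{pmatrix}0&s\\ \bar s&0\end{pmatrix},\qquad s^2=\zeta,
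\]
which contributes ${\rm diag}(\zeta,\bar\zeta)$ to $cc^T$. All connected functions with $3\leq N\leq2D+1$ now vanish, and the two-point function is that of a single flavor.
\end{proof}

For example, $s\,V_1^+\!\cdot V_2^-+\bar s\,V_2^+\!\cdot V_1^-$ with $s^2=(1+i)/2$ passes every four-point test. More generally, no test with a fixed number of points can exclude all \textit{i-particle} operators.

\subsection{Absence of a local physical sector}

We now allow any complex pair, in any dimension $d\geq3$.

\begin{theorem}\label{main}
Let $\cO$ be a local operator (\ref{op}) with $D$ terms and $\langle\cO\rangle=0$. Let $\ell$ be the smallest even integer greater than $D$. Suppose that the $S_N$ with $N\leq2D+2$ have real spectrum at every cut with at most $\ell$ points on each side. Then $S_2(x)=0$ for all $x\neq0$.

In particular, an operator with $S_2\not\equiv0$ is not positive of degree $\ell$. If $\cO$ is positive of every degree, all its correlators vanish on chains.
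\end{theorem}

The proof extracts from the exact $2n$-point function the analogue of the ring diagram of Theorem~\ref{finite}, and shows that it vanishes. Enough vanishing rings force the two-point function to vanish too.

\begin{proof}
Introduce the $D\times D$ matrices
\begin{equation}
G^+_{ij}(x)=\langle A_i^+(x)A_j^+(0)\rangle,\qquad G^-_{ij}(x)=\langle B_i^-(x)B_j^-(0)\rangle.
\end{equation}
They are real analytic for $x\neq0$ by (W2), and their entries vanish unless $|i|=|j|$. Denote by $\langle\cdot\rangle_-$ the expectation value taken in the $-$ sector only. Then
\begin{equation}
\cQ(p,q)=\langle\cO(p)\cO(q)\rangle_-=\sum_{i,j}(-1)^{|i|}\,G^-_{ij}(p-q)\,A_i^+(p)A_j^+(q)
\end{equation}
is a bilocal operator of the $+$ sector, symmetric in $p$ and $q$. Its expectation value is
\begin{equation}
S_2(x)=\str K(x),\qquad K(x)=G^-(x)\,G^+(x)^T,\label{K}
\end{equation}
where $\str$ is the trace over the bosonic indices minus the trace over the fermionic ones.

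Lemma~\ref{sep} applied to $S_2$, with the $+$ vacuum inserted, gives
\begin{equation}
\sum_{i,j}G^-_{ij}(x)\langle A_i^+\rangle\langle A_j^+\rangle=\langle\cO\rangle^2=0\qquad(x\in C).\label{nu}
\end{equation}
By symmetry this also holds for $x\in-C$.

\medskip
\noindent\emph{Step 1: the bilocal operators are uncorrelated.} We claim that, for $1\le n\leq D+1$ and every chain $(p_1,q_1,\dots,p_n,q_n)$,
\begin{equation}
\langle\cQ(p_1,q_1)\cdots\cQ(p_n,q_n)\rangle=\prod_{k=1}^nS_2(p_k-q_k).\label{fact}
\end{equation}
For $n=1$ this is the definition. For $n\geq2$ let $j=\lfloor n/2\rfloor$. Let $\Psi$ be the product of the first $2j$ operators $\cO$, and $\Psi'$ the product of the remaining $2n-2j$. Both numbers are at most $\ell$, so $S_{2n}$ has real spectrum at this cut. Lemma~\ref{sep}, at $z=0$, gives
\begin{equation}
\big\langle\,\langle\Psi\rangle_-\langle\Psi'\rangle_-\big\rangle=\langle\Psi\rangle\langle\Psi'\rangle.
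\end{equation}
This is an identity on chains, and at each of the other cuts between consecutive pairs its terms have the form (\ref{sum}). We may therefore insert the $-$ vacuum at all those cuts, one after another. With $\cQ_k=\cQ(p_k,q_k)$, the result is
\[
\langle\cQ_1\cdots\cQ_n\rangle=\langle\cQ_1\cdots\cQ_j\rangle\,\langle\cQ_{j+1}\cdots\cQ_n\rangle,
\]
and (\ref{fact}) follows by induction on $n$.

\medskip
\noindent\emph{Step 2: locality allows the pairs to be interlaced.} Fix $n$ with $2\leq n\leq D+1$. We show that (\ref{fact}) also holds on chains in the order
\begin{equation}
(p_2,q_1\,|\,p_3,q_2\,|\,\cdots\,|\,p_n,q_{n-1}\,|\,p_1,q_n).\label{order}
\end{equation}
The bars mark the cuts used in Step 3.

Choose a chain $X_1$ of this type on the time axis. Translate each pair $(p_k,q_k)$ rigidly along the axis until the pairs are disjoint and in the order $1,\dots,n$, and call the result $X_0$. In $X_0$ the point $q_1$ is later than $p_1$, which does not matter because $\cQ$ is symmetric. Identity (\ref{fact}) holds for real points near $X_0$. Both sides are holomorphic there, so it holds in a complex neighborhood of $X_0$.

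Now join $X_0$ to $X_1$ by rigid translations of the pairs, in three stages. First give the $k$-th pair the spatial position $e^{-i\omega}\vec\xi_k$, with the $\vec\xi_k$ real and distinct. Next move the pairs to their final times. Finally bring them back to the axis.

Along this path the differences $p_k-q_k$ are fixed, and the factors $G^-$ and $S_2$ in (\ref{fact}) depend only on them. The remaining factor is a $2n$-point function of the $+$ sector. It is a correlator $W$ at points of the form $(e^{i\omega}s,\vec\xi\,)$, where the real vectors $(s,\vec\xi\,)$ are distinct. By (W3) it is holomorphic near the whole path.

Thus (\ref{fact}) continues to a neighborhood of $X_1$. The chains of type (\ref{order}) form a convex open set, so by real analyticity it holds on all of them.

\medskip
\noindent\emph{Step 3: the rings vanish.} Put $p_{n+1}=p_1$ and
\begin{equation}
u_k=p_k-q_k,\qquad v_k=p_{k+1}-q_k.
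\end{equation}
On the chains (\ref{order}) each $u_k$ lies in $C$ or in $-C$, and its two ends are separated by at least one bar. If all points before a bar are shifted by $te_0$, each $G^\pm(u_k)$ becomes a function in $\cE$ of the variable $e^{\pm i\omega}t$, possibly a constant. Both sides of (\ref{fact}) thus have the form (\ref{sum}). We may therefore insert the $+$ vacuum at the $n-1$ bars, one after another.

On the right side, each factor $S_2(u_k)$ becomes the sum (\ref{nu}), which is zero. On the left side, the correlator of the $+$ sector becomes the product of the two-point functions $G^+(v_k)$. Summing over the indices we obtain
\begin{equation}
\Phi_n(u,v)\equiv\str\big[G^-(u_1)G^+(v_1)^T\cdots G^-(u_n)G^+(v_n)^T\big]=0.\label{ring}
\end{equation}
For the sign, note that all indices in a nonzero term have the same statistics. A fermionic term has a factor $(-1)^n$ from the $\cQ_k$ and a factor $(-1)^{n-1}$ from reordering the fields, so its total sign is $-1$.

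\medskip
\noindent\emph{Step 4: from the rings to the two-point function.} The linear map $(p,q)\mapsto(u,v)$ is onto the space
\[
L=\Big\{(u,v):\ \sum_ku_k=\sum_kv_k\Big\}.
\]
Hence (\ref{ring}) holds on a nonempty open subset of $L$. The function $\Phi_n$ is real analytic on the part of $L$ where no $u_k$ or $v_k$ is zero. That part is connected, because the subspaces removed have codimension $d>1$. So $\Phi_n$ vanishes on all of it. Choosing $u_k=v_k=x\neq0$ for every $k$ gives
\begin{equation}
\str K(x)^n=0,\qquad n=2,\dots,D+1.\label{powers}
\end{equation}

Let $\zeta_1,\dots,\zeta_{D'}$, with $D'\leq D$, be the distinct nonzero eigenvalues of $K(x)$. Let $\nu_a$ be the bosonic multiplicity of $\zeta_a$ minus its fermionic multiplicity. Equations (\ref{powers}) read $\sum_a\nu_a\zeta_a^n=0$. The first $D'$ of them form a nonsingular Vandermonde system, so every $\nu_a$ is zero. By (\ref{K}),
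\[
S_2(x)=\sum_a\nu_a\zeta_a=0.
\]

It was shown in Section 2.2 that positivity of degree $\ell$ implies the hypothesis of the theorem. If $\cO$ is positive of every degree, then $S_2=0$ says that one-point chains have zero norm in the form (\ref{RP}). The Cauchy-Schwarz inequality gives $S(X,\Theta x)=0$ for all $X$, so every $S_N$ vanishes on chains.
\end{proof}

The scalar operator of Theorem~\ref{finite} has $D$ terms, a nonzero two-point function and real spectrum up to $2D+1$ points. The number $2D+2$ is therefore optimal for every $D$. The degree $\ell=D+1$ is also optimal when $D$ is odd. Since the real spectrum condition makes no reference to an inner product, a different choice of Hermitian conjugation cannot remove the obstruction.

The theorem also constrains interactions that mix the two sectors.

\begin{corollary}\label{weak}
Let $\cO_g$ be an operator in a model with arbitrary interactions of strength $g$. Suppose that, as $g\to0$, its correlators at separated points tend to those of a local operator $\cO_0$ of free \textit{i-particles} with nonzero connected two-point function. Then $\cO_g$ violates reflection positivity for all sufficiently small $g$. In formal perturbation theory the violation occurs at order $g^0$, and no higher order correction to the action or to the operator removes it.
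\end{corollary}

\begin{proof}
By Theorem~\ref{main}, one of the finite sums (\ref{RP}) for $\cO_0$ lies outside the closed set $[0,\infty)$. It is the limit, or the leading coefficient, of the same sum for $\cO_g$.
\end{proof}

In perturbation theory this applies to the condensate of \cite{ALVV}, with the potential used there. It also rules out the order by order construction proposed in \cite{Baulieu}, for every operator whose leading term is of this kind.

Both the mass gap and the presence of spatial directions are needed in Theorem~\ref{main}. In a conformal theory the dilation only multiplies scaling fields by phases, and positive operators exist. In $d=1$, take two oscillators with Hamiltonian
\[
H=M\big(e^{i\omega}a_+^\dagger a_++e^{-i\omega}a_-^\dagger a_-\big).
\]
The operator $a_+a_-+a_+^\dagger a_-^\dagger$ preserves the subspace of equal occupation numbers, on which $H$ is self-adjoint and non-negative. It is therefore positive of every degree. So the rule of keeping equal numbers of conjugate quanta does define a physical sector in quantum mechanics. Steps 2 and 4 are where it fails for local fields.

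\section{Conclusions}

We have found how much of the first order positivity of \textit{i-particle} composites survives in a local theory. With $D$ flavors, the correlators of a bilinear can agree with those of a unitary field up to $2D+1$ points. For any nontrivial operator with $D$ terms, a real spectrum is lost by $2D+2$ points. There is consequently no nontrivial Hilbert space generated by local composites of a complex pair, which answers the question raised in \cite{ALVV} for this class of theories. For a scalar constituent with an isolated pole, the first order density is exact up to the factor $Z^2$ below the first complex threshold, while any departure from a free field destroys the global spectral representation.

For free \textit{i-particles} these statements are unconditional. For the interacting theory (\ref{action}) they assume that the theory with real parameters exists and has a gap, which we have not proved. We have not treated operators that also contain massless fields, real masses or masses with different phases, nor strong interactions between the two sectors. Nonlocal observables, the limit $D\to\infty$ and effective descriptions below the complex thresholds are also not excluded. A unitary realization of the Gribov scenario would have to use some such additional ingredient.

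\appendix
\section{Notation and standard results}

Complex Euclidean points are written $y=(y^0,\vec y\,)$. The tube is $\mathcal T=\{y:\re y^0>|\im\vec y\,|\}$. For real $x$, the conditions $e^{\pm i\omega}x\in\mathcal T$ are both equivalent to $x\in C$. We use the following properties of a Wightman theory with a unique vacuum and a gap $\mu_0>0$ \cite{SW,Jost,OS}.

\medskip
\noindent\textbf{(W1)} The translation invariant function $W(y_1,\dots,y_N)$ is holomorphic when all $y_k-y_{k+1}\in\mathcal T$. If the first $j$ points are shifted by $ze_0$, with $\re z\geq0$, it takes the form $(\psi,e^{-zH}\psi')$ for two vectors of the Hilbert space. It then differs from $W(y_1,\dots,y_j)\,W(y_{j+1},\dots,y_N)$ by at most ${\rm const}\cdot e^{-\mu_0\re z}$.

\medskip
\noindent\textbf{(W2)} At distinct real points the $W$ are the Schwinger functions. They are real analytic, covariant under rotations, and symmetric under permutations up to the signs due to fermions. The two-point functions are holomorphic for $y\cdot y\notin(-\infty,0]$, and in particular at $y=e^{\pm i\omega}x$ for every real $x\neq0$.

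\medskip
\noindent\textbf{(W3)} The function $W$ is holomorphic, with the same permutation symmetry, near all configurations $y_k=(e^{i\omega}s_k,\vec\xi_k)$ in which the real vectors $(s_k,\vec\xi_k)$ are distinct.

This is a case of analyticity in the permuted extended tube, and it follows from (W1) and (W2). A difference $y_k-y_l$ with $s_k\neq s_l$ lies in $\pm\mathcal T$, and stays there under small real rotations. A difference with $s_k=s_l$ is a nonzero real vector, which a generic small rotation moves into $\pm\mathcal T$. After such a rotation, ordering the points by $\re y^0$ puts them in the domain of (W1), and covariance defines $W$ near the original configuration. A sufficiently small rotation works for all phases between $0$ and $\omega$. Two different choices of rotation agree at phase $0$ by (W2), and hence at phase $\omega$ by analytic continuation.

\medskip
We also use three classical results of analysis.

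\medskip
\noindent\textbf{(C1)} (Bernstein-Widder \cite{Widder}.) Let $P$ be bounded and continuous on $[0,\infty)$, with $P(t+t')$ a positive semidefinite kernel. Then $P$ is the Laplace transform of a finite positive measure on $[0,\infty)$.

\medskip
\noindent\textbf{(C2)} (Phragm\'en-Lindel\"of \cite{Koosis}.) Let $F$ be holomorphic and $O(|t|^N)$ on $\re t\geq t_0>0$, and $O(e^{-\kappa t})$ on the real axis, with $\kappa>0$. Then $e^{\kappa t}F(t)=O(|t|^N)$ on the half-plane. Indeed, $t^{-N}e^{\kappa t}F(t)$ is of exponential type in each of the two quadrants with vertex $t_0$, and is bounded on their sides.

\medskip
\noindent\textbf{(C3)} (The logarithmic integral \cite{Koosis}.) Let $f\not\equiv0$ be bounded and holomorphic for $\re z>0$, and continuous up to the boundary. Then
\[
\int_{-\infty}^\infty\frac{\log|f(is)|}{1+s^2}\,ds>-\infty.
\]
In particular $f(is)$ cannot decay exponentially as $s\to+\infty$ or as $s\to-\infty$.

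\end{document}
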